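\documentclass[11pt,reqno,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=20cm,hmarginratio=1:1]{geometry}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Q}{\mathcal{Q}^{4}(S)}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Degeneration of induced metrics]{A short proof of the length spectrum compactification of the $\SO_{0}(2,3)$-Hitchin component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
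Ouyang and Tamburelli showed that the induced metrics on the maximal surfaces of $\SO_{0}(2,3)$-Hitchin representations degenerate, as projectivized geodesic currents, exactly to the mixed structures. We give a simpler proof. The induced metric dominates the flat metric of the quartic differential and exceeds it in area by at most a topological constant, and this replaces all asymptotic analysis of the Hitchin equations. Flat parts are then read off from a limit on a stable curve, and laminar parts are produced by Dehn twists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and Main Results}

Let $S$ be a closed oriented surface of genus at least two. By work of Labourie (\cite{Lab}), the $\SO_{0}(2,3)$-Hitchin component of $S$ is identified with the bundle $\Q$ of pairs $(X,q)$, where $X$ is a marked Riemann surface and $q$ is a holomorphic quartic differential on $X$. Each representation in this component preserves a unique maximal surface in $\h^{2,2}$ (\cite{CTT}), whose induced metric descends to a conformal metric on $X$. We write $g(X,q)$ for one quarter of that metric. It is negatively curved, so its marked length spectrum is recorded by a geodesic current (\cite{Otal}).

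The main theorem of \cite{OT23} describes the projective limits of these currents. They are the \emph{mixed structures}: sums of the current of a flat metric, given by a quartic differential on a subsurface, and a measured lamination disjoint from that subsurface (Definition \ref{def:mixed}). The purpose of this paper is to give a simpler proof of that theorem.

\begin{bigthm}[{Ouyang--Tamburelli \cite[Theorem B]{OT23}}]\label{thmA}
If a sequence in $\Q$ leaves every compact set, then the currents of the induced metrics, multiplied by suitable positive constants, subconverge to a non-zero mixed structure. Conversely, every non-zero mixed structure is the limit of such a sequence.
\end{bigthm}

The proof in \cite{OT23} follows the scheme of \cite{DLR}, \cite{Ouy} and \cite{OT21}, and is reused in \cite{OTG}. It begins by finding the closure of the space of flat metrics. That step needs an extension of McMullen's geometric limits (\cite{McM}) to quartic differentials, which rests on variational formulas of Labourie and Wentworth (\cite{LW}). It also needs the structure theorem for currents of \cite{BIPP}, and a surgery on flat surfaces in which triple poles are broken up. The induced metric is then compared with the flat one through sub-solutions, exponential decay estimates and an asymptotic computation of the area.

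None of these tools appears here. Everything we need from the Hitchin equations is contained in the next statement, which follows from the maximum principle and Gauss--Bonnet. We write $\Area(q)$ for the area of the flat metric $|q|^{1/2}$.

\begin{bigthm}\label{thmB}
Let $(X,q)\in\Q$ and let $g_{\mathrm{hyp}}$ be the hyperbolic metric of $X$. The metric $g=g(X,q)$ is negatively curved and satisfies
\[
g\geq \tfrac14 g_{\mathrm{hyp}},\qquad g\geq |q|^{1/2},\qquad \Area(g)\leq \Area(q)+\tfrac{3\pi}{2}|\chi(S)| .
\]
\end{bigthm}

What matters is the coefficient $1$ in front of $\Area(q)$, where \cite[Proposition 3.9]{OT23} has $3/2$. After rescaling, the two metrics become close in $L^{1}$, and therefore locally uniformly close, since the density of $g$ is subharmonic. The rest of the proof has two further ingredients. First, quartic differentials form a vector bundle over the deformation space of a stable curve. Compactness of its bounded sets gives the flat part of a limit, and extending a vector to a section realizes any prescribed flat part, whatever its poles. Second, a Dehn twist about a very short curve changes lengths very little. By stopping after the right number of twists we give that curve any prescribed weight in the limit.

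Several ideas are borrowed. Negative curvature was proved in \cite{LTW}, and our argument for it shortens the one that \cite{OT23} attributes to Qiongling Li. The pointwise inequalities in Theorem \ref{thmB} are known (\cite{DL}, \cite{OT23}). The area bound is modelled on Wolf's energy estimate for harmonic maps (\cite{Wolf}) and has an analogue for Blaschke metrics (\cite{OT21}). The use of the mean value inequality goes back to Minsky (\cite{Min}) and also occurs in \cite{OT23}. The bundle of differentials over stable curves is classical (\cite{DM}, \cite{Mas}). The curves in the proof of Lemma \ref{lm:recognition} appear in \cite{MGT} and \cite{Trin}, and limits of Dehn twists are used in a related way in \cite{EGPS}. The concluding count of self-intersections is that of \cite{Ouy} and \cite{OT23}. We use no result proved in \cite{OT23}, and we do not discuss its other theorems.

\section{Background}

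\subsection{Maximal surfaces}
In a local coordinate $z$ on $X$ put $\Delta=\partial_{z}\partial_{\bar z}$, so that the metric $\rho|dz|^{2}$ has curvature $-2\rho^{-1}\Delta\log\rho$. The harmonic metric of the Higgs bundle attached to $(X,q)$ is diagonal (\cite{Bar}). It is given by the unique pair of Hermitian metrics $h_{1}$ on $K_{X}^{3/2}$ and $h_{2}$ on $K_{X}^{1/2}$ satisfying
\begin{equation}\label{eq:hitchin}
\Delta\log h_{1}=|q|^{2}h_{1}^{2}-h_{1}^{-1}h_{2},\qquad
\Delta\log h_{2}=h_{1}^{-1}h_{2}-h_{2}^{-2}.
\end{equation}
The maximal surface has induced metric $4h_{1}^{-1}h_{2}|dz|^{2}$ (\cite[Proposition 4.5]{TW}). Thus
\[
g(X,q)=h_{1}^{-1}h_{2}|dz|^{2}.
\]
By uniqueness, this metric depends on $(X,q)$ equivariantly under the mapping class group.

\subsection{Geodesic currents}
Fix an auxiliary hyperbolic metric on $S$. A geodesic current is a $\pi_{1}(S)$-invariant Radon measure on the space of unoriented geodesics of $\widetilde S$. Currents form a metrizable space in the weak-$*$ topology, and closed curves are regarded as currents. A finite family of closed geodesics \emph{fills} if every complete geodesic crosses one of them. We use the following facts (\cite{Bon86}, \cite{Bon88}, \cite{Otal}).

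\begin{enumerate}[(C1)]
\item The geometric intersection number extends to a continuous, non-negative, symmetric bilinear form $i$ on currents. For a closed curve $\gamma$, the number $i(\mu,\gamma)$ is the mass of the geodesics crossing a half-open fundamental segment on an axis of $\gamma$. Measured laminations are the currents with $i(\mu,\mu)=0$.
\item If $\Gamma$ fills, then $\{\mu : i(\mu,\Gamma)\leq R\}$ is compact and contains only finitely many closed curves. The hyperbolic length of $\Gamma$ is a proper function on Teichm\"uller space.
\item A current is determined by its intersection numbers with closed curves. A negatively curved metric $g$ has a current $L_{g}$ with $i(L_{g},\gamma)=\ell_{g}(\gamma)$ for all $\gamma$, and $i(L_{g},L_{g})=\frac{\pi}{2}\Area(g)$.
\end{enumerate}
Here $\ell_{g}(\gamma)$ is the infimum of the lengths in the homotopy class of $\gamma$.

\subsection{Quartic differentials on stable curves}\label{sec:stable}
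Let $Z$ be a stable curve, possibly smooth, with the same genus as $S$. Let $Z^{*}$ be the complement of its nodes, and let $\mathcal Z\to\mathcal B$ be its Kuranishi family, with $Z$ the fibre over $0$. We use three standard facts (\cite{DM}, \cite[Chapters X--XII]{ACG}).

\begin{enumerate}[(D1)]
\item The family is a holomorphic submersion along $Z^{*}$. Near each node of $Z$ it has the form $zw=t$, with $|z|,|w|\leq 1$. The functions $t$, one for each node, are part of a coordinate system on $\mathcal B$.
\item Every sequence of complex structures on $S$ has a subsequence isomorphic to a sequence of fibres over points $p_{n}\to0$, for some $Z$.
\item The spaces of sections of $\omega^{4}$ on the fibres, where $\omega$ is the dualizing sheaf, form a holomorphic vector bundle over $\mathcal B$. Its fibre over $0$ consists of the holomorphic quartic differentials on $Z^{*}$ with poles of order at most four, such that the coefficients of $(dz/z)^{4}$ and $(dw/w)^{4}$ agree at each node. Near a node, a holomorphic section of the bundle has the form $F\,(dz/z)^{4}$ with $F$ holomorphic on $\mathcal Z$.
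\end{enumerate}

We write $(X_{n},q_{n})\to(Z,q)$ if $X_{n}$ is a smooth fibre over $p_{n}\to 0$ and $q_{n}\to q$ in this bundle. The annuli $\{zw=t\}\subset X_{n}$ are the \emph{necks}. Their core circles $|z|=|w|$ are essential and pairwise non-isotopic. By (D1) there are diffeomorphisms $f_{n}$ from $Z^{*}$ onto the complement of the core circles that converge smoothly on compact sets to the inclusion $Z^{*}\subset\mathcal Z$. We choose them so that on each branch of a node they preserve $\arg z$, and preserve $z$ where $|z|\geq 2|t|^{1/2}$, and likewise for $w$.

Expand $q_{n}$ in a holomorphic frame of the bundle and apply Taylor's formula in $(z,w)$. In each neck this gives
\begin{equation}\label{eq:neck}
q_{n}=F_{n}\,(dz/z)^{4},\qquad |F_{n}-r_{n}|\leq C\max(|z|,|w|),
\end{equation}
where the constants $r_{n}$ converge to the coefficient $r$ of $(dz/z)^{4}$ in $q$ at the node. If the $q_{n}$ are values of a single holomorphic section, then $r_{n}=r+O(|p_{n}|)$. Throughout, $C$ denotes a constant independent of $n$.

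\section{Quartic differential metrics and mixed structures}

\subsection{Mixed structures}
Let $\Sigma\subset S$ be a possibly empty union of disjoint simple closed geodesics. A \emph{flat structure} on $S\setminus\Sigma$ is a complex structure in which every end is a puncture, together with a holomorphic quartic differential $q$ having poles of order at most three at the punctures. We allow $q$ to vanish identically on some components. The union $W$ of the other components is the \emph{flat part}.

For a closed curve or a proper arc in $S\setminus\Sigma$, let $\ell_{q}$ be the infimum of the $|q|^{1/2}$-lengths in its homotopy class or proper homotopy class. Peripheral curves, and so the components of $\Sigma$, have length zero. If a closed geodesic $\gamma$ crosses $\Sigma$, let $\ell_{q}(\gamma)$ be the sum of the lengths of the arcs into which $\Sigma$ cuts it. We write $L_{q}$ for the current such that
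\[
i(L_{q},\gamma)=\ell_{q}(\gamma)\quad\text{for every closed curve $\gamma$ in $S$.}
\]
It is unique by (C3) and depends only on the restriction of $q$ to $W$. Its existence will come out of Proposition \ref{prop:realize}.

\begin{defi}\label{def:mixed}
A \emph{mixed structure} is a current $L_{q}+\lambda$, where $q$ is a flat structure and $\lambda$ is a measured lamination disjoint from its flat part $W$. The lamination may contain components of $\partial W$, and $W$ may be empty or all of $S$.
\end{defi}

Let $Y$ be a component of $W$. The metric $|q|^{1/2}$ is Euclidean, with cone angles larger than $2\pi$ at the zeros in $Y$ and at least $\pi/2$ at the punctures. Let $\widehat Y$ be the metric completion of its universal cover $\widetilde Y$. View $\widetilde Y$ as a region of $\widetilde S$ bounded by lifts of $\Sigma$. Then $\widehat Y$ has one new point for each boundary line of $\widetilde Y$, and a generator of the stabilizer of that line rotates about the new point by the cone angle of the puncture. The space $\widehat Y$ is CAT(0) by the link condition (\cite[Chapter II.5]{BH}; compare \cite[Section 2]{DLR}). The length $\ell_{q}$ of a closed curve in $Y$ is its translation length in $\widehat Y$, and that of an arc is the distance between the two new points it joins.

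\subsection{Flat metrics as geodesic currents}
The next lemma shows that $L_{q}$ can be recognized without looking at curves that cross $\Sigma$. It also shows that $L_{q}$ is the only current carried by the geodesics in $W$ that gives the closed curves of $W$ their flat lengths. In particular, $L_{q}$ is the current used in \cite{OT23}.

\begin{lemma}\label{lm:recognition}
Let $q$ be a flat structure on $S\setminus\Sigma$, and let $U$ be a union of components of $S\setminus\Sigma$ containing the flat part. Suppose that a current $\mu$ satisfies $i(\mu,\gamma)=\ell_{q}(\gamma)$ for all closed curves $\gamma$ in $U$, including the peripheral ones. Then $L_{q}$ exists and $\mu=L_{q}+\lambda$, where $L_{q}$ is carried by geodesics contained in $U$ and $\lambda$ is a current carried by geodesics disjoint from $U$.
\end{lemma}

\begin{proof}
Since $i(\mu,\partial U)=0$, each geodesic in the support of $\mu$ is contained in $U$ or disjoint from it. Write $\mu=\nu+\lambda$ accordingly. We must show that $i(\nu,\gamma)=\ell_{q}(\gamma)$ for every closed geodesic $\gamma$. This is clear if $\gamma$ does not cross $\Sigma$. Otherwise both sides are sums over the arcs of $\gamma\cap U$. Lift such an arc, lying in a component $Y$ of $U$, to a segment $\alpha$ joining two distinct boundary lines $B_{1},B_{2}$ of $\widetilde Y$. Let $m$ be the $\nu$-mass of the geodesics crossing $\alpha$. It suffices to prove that $m=\ell_{q}(\alpha)$.

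Let $b_{1},b_{2}\in\pi_{1}(Y)$ generate the stabilizers of $B_{1},B_{2}$. For $k\geq2$ and $l\in\mathbb Z$ put
\[
\gamma_{k}=b_{1}^{k}b_{2}^{k},\qquad u_{2l}=\gamma_{k}^{l},\qquad u_{2l+1}=\gamma_{k}^{l}b_{1}^{k}.
\]
Consecutive segments $u_{j}\alpha$ and $u_{j+1}\alpha$ end on a common boundary line. Joining them along these lines gives a $\gamma_{k}$-invariant path. If $q\not\equiv0$ on $Y$, the $u_{j}\alpha$ straighten in $\widehat Y$ to segments of length $\ell_{q}(\alpha)$ that meet at angles at least $k\pi/2\geq\pi$. They therefore form an axis of $\gamma_{k}$, and
\begin{equation}\label{eq:double}
i(\nu,\gamma_{k})=\ell_{q}(\gamma_{k})=2\ell_{q}(\alpha).
\end{equation}
This holds trivially if $q\equiv 0$ on $Y$.

Let $x$ be the endpoint of $\alpha$ on $B_{2}$, and for $l>0$ let $D_{l}$ be the $\nu$-mass of the geodesics separating $x$ from $\gamma_{k}^{l}x$. Comparing $x$ with a point on the hyperbolic axis of $\gamma_{k}$ gives $D_{l}=l\,i(\nu,\gamma_{k})+O(1)$ as $l\to\infty$. Geodesics contained in $U$ do not meet the boundary lines. So each of the separating geodesics crosses one of $u_{0}\alpha,\dots,u_{2l-1}\alpha$, and $D_{l}\leq 2lm$.

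For the opposite bound, let $V$ be the union of four small disjoint neighbourhoods, in $\widetilde S\cup\partial\widetilde S$, of the endpoints of $B_{1}$ and $B_{2}$. Let $E_{V}$ be the set of geodesics in $\widetilde Y$ that cross $\alpha$ and avoid $V$. For large $k$, the elements $b_{1}^{\pm k}$ map $\alpha$ and the two neighbourhoods belonging to $B_{2}$ into those belonging to $B_{1}$, and the same holds with the indices exchanged. Hence every non-empty alternating word in $b_{1}^{\pm k}$ and $b_{2}^{\pm k}$ maps $\alpha$ into $V$. The elements $u_{j}^{-1}u_{j'}$ with $j\neq j'$ are such words. Thus a geodesic in $u_{j}E_{V}$ crosses the path exactly once, along $u_{j}\alpha$. It follows that $D_{l}\geq 2l\,\nu(E_{V})$. Letting $l\to\infty$ and using \eqref{eq:double}, we get
\[
\nu(E_{V})\leq\ell_{q}(\alpha)\leq m .
\]
Finally, the geodesics in $\widetilde Y$ asymptotic to $B_{1}$ or $B_{2}$ have measure zero. Otherwise a set of them of positive mass would have infinitely many disjoint translates, under $b_{1}$ or $b_{2}$, in a compact set of geodesics. So $\nu(E_{V})\to m$ as $V$ shrinks.
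\end{proof}

\section{Limits of induced metrics}

\subsection{Comparison with the flat metric}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $a=|q|^{2}h_{1}^{2}$, $b=h_{1}^{-1}h_{2}$ and $c=h_{2}^{-2}$. All three transform as densities of conformal metrics, so their ratios are smooth functions on $X$. We have $g=b|dz|^{2}$ and $ab^{2}c=|q|^{2}$. Equations \eqref{eq:hitchin} give
\[
\Delta\log a=2(a-b),\qquad \Delta\log b=2b-a-c,\qquad \Delta\log c=2(c-b),
\]
the first one away from the zeros of $q$.

Let $u=a/b$, $v=c/b$ and $s=u+v$, so that $g$ has curvature $2(s-2)$. A positive function satisfies $\Delta f\geq f\Delta\log f$. Therefore
\[
\Delta u\geq bu(3u+v-4),\qquad \Delta v\geq bv(u+3v-4).
\]
The first inequality extends over the zeros of $q$ by continuity, and is trivial if $q=0$. Adding the two, we find
\[
\Delta s\geq b\big(2s^{2}+(u-v)^{2}-4s\big)\geq 2bs(s-2).
\]
Evaluating at a maximum gives $s\leq2$. By the strong maximum principle, either $s<2$ everywhere or $s\equiv2$, and Gauss--Bonnet excludes the second case. Hence $g$ is negatively curved and $a+c<2b$.

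Write $g_{\mathrm{hyp}}=\rho|dz|^{2}$. At a minimum of $b/\rho$ we have $0\leq\Delta\log(b/\rho)\leq 2b-\rho/2$, so $b\geq\rho/4$ everywhere.

At a positive maximum of $a/c$ we have $0\geq\Delta\log(a/c)=2(a-c)$, so $a\leq c$ everywhere. Together with $a+c<2b$, this gives $a\leq b$ and $ac\leq b^{2}$. Consequently
\[
a\leq (ab^{2}c)^{1/4}=|q|^{1/2}\leq b .
\]
Now integrate the first equation in \eqref{eq:hitchin}, applying Gauss--Bonnet to the smooth metric $h_{1}^{-2/3}|dz|^{2}$:
\[
\Area(g)-\Area(q)\leq\int_{X}(b-a)\,dx\,dy=-\int_{X}\Delta\log h_{1}\,dx\,dy=\frac{3\pi}{2}|\chi(S)|.\qedhere
\]
\end{proof}

\subsection{Convergence of lengths}
For $\eps>0$ we set $g_{\eps}(X,q)=\eps^{2}g(X,\eps^{-4}q)$. The current of this metric is $\eps$ times that of $g(X,\eps^{-4}q)$. By Theorem \ref{thmB},
\begin{equation}\label{eq:defect}
g_{\eps}(X,q)\geq|q|^{1/2},\qquad \Area(g_{\eps}(X,q))\leq\Area(q)+\tfrac{3\pi}{2}|\chi(S)|\,\eps^{2}.
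\end{equation}

\begin{lemma}\label{lm:lengths}
Suppose that $(X_{n},q_{n})\to(Z,q)$, where $q$ has poles of order at most three, and that $\eps_{n}\to0$. Put $g_{n}=g_{\eps_{n}}(X_{n},q_{n})$. Then $f_{n}^{*}g_{n}\to|q|^{1/2}$ locally uniformly on $Z^{*}$, and $\ell_{g_{n}}(f_{n}\gamma)\to\ell_{q}(\gamma)$ for every closed curve $\gamma$ in $Z^{*}$.
\end{lemma}

\begin{proof}
Near a point of $Z^{*}$, choose a holomorphic function $z$ on $\mathcal Z$ that is a coordinate on all nearby fibres, and write $g_{n}=\rho_{n}|dz|^{2}$. By negative curvature $\log\rho_{n}$ is subharmonic, and hence so is $\rho_{n}$. If $D$ is a small disc centred at $x$, with Euclidean area $|D|$, then \eqref{eq:defect} gives
\[
|q_{n}(x)|^{1/2}\leq\rho_{n}(x)\leq\frac{1}{|D|}\int_{D}\rho_{n}\leq\frac{1}{|D|}\int_{D}|q_{n}|^{1/2}+\frac{C\eps_{n}^{2}}{|D|}.
\]
The coefficients $q_{n}(z)$ converge locally uniformly to $q(z)$. Letting $n\to\infty$ and then shrinking $D$ proves the first claim. Measuring a fixed representative of $\gamma$, we deduce that $\limsup\ell_{g_{n}}(f_{n}\gamma)\leq\ell_{q}(\gamma)$.

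For the lower bound we may assume that $q\not\equiv0$ on the component $Y$ containing $\gamma$. Choose $R$ so that the $R$-balls about the zeros and punctures of $Y$ are disjoint Euclidean cones. Given $0<\delta<R$, let $Y_{\delta}$ be the complement in $Y$ of the open $\delta$-balls, and let $\widetilde Y_{\delta}$ be its preimage in $\widetilde Y$. In polar coordinates on each cone, stretch the radial interval $[\delta,R]$ affinely onto $[0,R]$. Together with the identity outside the cones, this defines an equivariant map $P\colon\widetilde Y_{\delta}\to\widehat Y$. It multiplies lengths by at most $R/(R-\delta)$ and is constant on each boundary component.

Since $Y_{\delta}$ is compact and contains no zero of $q$, we have $|q|^{1/2}\leq(1+\delta)^{2}f_{n}^{*}g_{n}$ on $Y_{\delta}$ for large $n$. Use $f_{n}$ to embed $\widetilde Y_{\delta}$ in the universal cover $\widetilde X_{n}$. Each complementary region is bounded by a single boundary component of $\widetilde Y_{\delta}$, so $P$ extends by a constant over each of them. The result is a $\pi_{1}(Y)$-equivariant map $(\widetilde X_{n},g_{n})\to\widehat Y$ with Lipschitz constant $(1+\delta)R/(R-\delta)$. Comparing translation lengths gives
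\[
\ell_{q}(\gamma)\leq\frac{(1+\delta)R}{R-\delta}\,\ell_{g_{n}}(f_{n}\gamma)
\]
for large $n$. Now let $\delta\to0$.
\end{proof}

\subsection{Realization of mixed structures}
Call a current \emph{attained} if it is the limit of positive multiples of the currents of the induced metrics along a sequence that leaves every compact subset of $\Q$.

\begin{prop}\label{prop:realize}
Let $q$ be a flat structure on $S\setminus\Sigma$, where $\Sigma$ has components $\sigma_{1},\dots,\sigma_{N}$. Then $L_{q}$ exists and
\begin{equation}\label{eq:self}
i(L_{q},L_{q})\geq\tfrac{\pi}{2}\Area(q).
\end{equation}
For all $s_{1},\dots,s_{N}\geq0$, the current $L_{q}+\sum_{j}s_{j}\sigma_{j}$ is attained, provided that it is non-zero.
\end{prop}

\begin{proof}
For each $j$, choose a simple closed curve $\beta_{j}$ that crosses $\sigma_{j}$ essentially and is disjoint from the other components of $\Sigma$.

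\smallskip
\noindent\emph{Step 1: opening the nodes.}
Collapse the curves $\sigma_{j}$ to obtain a stable curve $Z$ with $Z^{*}=S\setminus\Sigma$. By (D3), $q$ lies in the fibre over $0$, with $r=0$ at every node. Extend it to a holomorphic section. Let $(X_{n},q_{n})$ be the value of this section at the point of $\mathcal B$ where every $t$ equals $1/n$ and the other coordinates vanish. Since $t>0$, the equation $zw=t$ matches $\arg z$ with $-\arg w$ for every $n$. So we may regard $S$ as $Z^{*}$ with a circle of directions inserted at each node, and $f_{n}$ extends to a marking $S\to X_{n}$.

In each neck $r_{n}=O(t)$ and $t=|zw|$, so \eqref{eq:neck} gives $|F_{n}|\leq C\max(|z|,|w|)$. Hence a radial segment across the region $|z|,|w|\leq\delta$ has $|q_{n}|^{1/2}$-length at most $C\delta^{1/4}$. The curve $\beta_{j}$ has representatives that are radial near $\Sigma$ and have $|q|^{1/2}$-length arbitrarily close to $\ell_{q}(\beta_{j})$. Indeed, nearly minimal arcs can be joined by winding close to the punctures, at arbitrarily small cost. It follows that $\limsup\ell_{q_{n}}(\beta_{j})\leq\ell_{q}(\beta_{j})$.

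For fixed $n$, Lemma \ref{lm:lengths} applied to a constant sequence shows that the length of $\beta_{j}$ for $g_{\eps}(X_{n},q_{n})$ tends to $\ell_{q_{n}}(\beta_{j})$ as $\eps\to0$. We can therefore choose $\eps_{n}\to0$ so that the metrics $g_{n}=g_{\eps_{n}}(X_{n},q_{n})$ satisfy
\begin{equation}\label{eq:start}
\limsup\ell_{g_{n}}(\beta_{j})\leq\ell_{q}(\beta_{j})\quad\text{for all $j$.}
\end{equation}
By Lemma \ref{lm:lengths} again, $\ell_{g_{n}}(\gamma)\to\ell_{q}(\gamma)$ for all closed curves $\gamma$ in $S\setminus\Sigma$. In particular $\ell_{g_{n}}(\sigma_{j})\to0$.

\smallskip
\noindent\emph{Step 2: twisting.}
Let $T_{j}$ be the Dehn twist about $\sigma_{j}$, and set
\[
\tau_{j}=\ell_{q}(\beta_{j})+s_{j}\,i(\sigma_{j},\beta_{j}).
\]
For fixed $n$, the length $\ell_{g_{n}}(T_{j}^{k}\beta_{j})$ tends to infinity with $k$, because these curves are pairwise distinct. When $k$ increases by one, the length increases by at most $i(\sigma_{j},\beta_{j})\,\ell_{g_{n}}(\sigma_{j})$, as one sees by inserting a copy of the geodesic $\sigma_{j}$ at each crossing. This bound tends to zero as $n\to\infty$. Let $k_{j,n}$ be the least $k\geq0$ with $\ell_{g_{n}}(T_{j}^{k}\beta_{j})\geq\tau_{j}$. Using \eqref{eq:start} when $k_{j,n}=0$ and the bound on increments otherwise, we see that the length at $k=k_{j,n}$ tends to $\tau_{j}$.

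Let $\mu_{n}$ be the current of the pull-back of $g_{n}$ by $\prod_{j}T_{j}^{k_{j,n}}$. The twists commute, they fix the curves in $S\setminus\Sigma$, and only $T_{j}$ moves $\beta_{j}$. Hence
\[
i(\mu_{n},\beta_{j})\to\tau_{j},\qquad i(\mu_{n},\gamma)\to\ell_{q}(\gamma)\quad\text{for $\gamma$ in $S\setminus\Sigma$.}
\]
Finitely many of these curves fill $S$, so by (C2) a subsequence of $\mu_{n}$ converges to a current $\mu$. Lemma \ref{lm:recognition}, with $U=S\setminus\Sigma$, shows that $L_{q}$ exists and that $\mu=L_{q}+\sum_{j}s_{j}'\sigma_{j}$ for some $s_{j}'\geq0$. Intersecting with $\beta_{j}$ gives $s_{j}'=s_{j}$. Moreover, by (C3) and Fatou's lemma,
\[
i(L_{q},L_{q})=i(\mu,\mu)=\tfrac{\pi}{2}\lim\Area(g_{n})\geq\tfrac{\pi}{2}\Area(q).
\]

The current $\mu_{n}$ is $\eps_{n}$ times the current of the pair $(X_{n},\eps_{n}^{-4}q_{n})$ with its twisted marking. These pairs diverge in $\Q$ when $\mu\neq0$. Indeed, if $\Sigma\neq\emptyset$ then $X_{n}$ diverges in moduli space, and if $\Sigma=\emptyset$ then $q\neq0$ and $\Area(\eps_{n}^{-4}q_{n})\to\infty$.
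\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
We first identify the limits, and then show that all mixed structures occur.

\medskip
\noindent\underline{Part I.} Let $(X_{n},Q_{n})$ leave every compact subset of $\Q$. We pass to subsequences freely. Fix a filling family $\Gamma$ of simple closed curves, and let $1/\eps_{n}$ be its length for $g(X_{n},Q_{n})$.

We claim that $\eps_{n}\to0$. Suppose instead that this length is bounded along a subsequence. Since $g\geq g_{\mathrm{hyp}}/4$, the surfaces $X_{n}$ then stay in a compact subset of Teichm\"uller space. By (C2) and (C3) the areas of the metrics $g(X_{n},Q_{n})$ are bounded, and hence so are the areas $\Area(Q_{n})$. This contradicts divergence.

Put $q_{n}=\eps_{n}^{4}Q_{n}$ and $g_{n}=g_{\eps_{n}}(X_{n},q_{n})=\eps_{n}^{2}g(X_{n},Q_{n})$. Then $\ell_{g_{n}}(\Gamma)=1$, so we may assume that $L_{g_{n}}$ converges to a non-zero current $\mu$. By (C3) and \eqref{eq:defect},
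\begin{equation}\label{eq:mumu}
i(\mu,\mu)=\tfrac{\pi}{2}\lim\Area(g_{n})=\tfrac{\pi}{2}\lim\Area(q_{n}).
\end{equation}
By (D2) we may assume that $X_{n}$ converges to a stable curve $Z$. The $q_{n}$ are bounded in the bundle of (D3). Otherwise, dividing by their norms and using Fatou's lemma, we would obtain a non-zero differential of area zero on $Z^{*}$. So we may assume that $(X_{n},q_{n})\to(Z,q)$.

\smallskip
\noindent\emph{No area is lost in the necks.}
Consider a neck, and let $M_{n}=\log(1/|t|)$, which tends to infinity. Since $\Gamma$ fills, its $g_{n}$-geodesic representative contains an arc running across the neck. This arc has $|q_{n}|^{1/2}$-length at most $1$. By \eqref{eq:neck},
\[
|F_{n}|^{1/4}\geq|r_{n}|^{1/4}-C\max(|z|,|w|)^{1/4}.
\]
Integrating with respect to $\log|z|$ gives $1\geq|r_{n}|^{1/4}M_{n}-C$. Hence $r_{n}\to0$ and $|r_{n}|^{1/2}M_{n}\to0$. The first fact says that $q$ has poles of order at most three. By \eqref{eq:neck} again, the region $|z|,|w|\leq\delta$ of the neck has $|q_{n}|^{1/2}$-area at most $2\pi|r_{n}|^{1/2}M_{n}+C\delta^{1/2}$. Outside these regions the flat metrics converge uniformly. Therefore $\Area(q_{n})\to\Area(q)$, and \eqref{eq:mumu} becomes
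\begin{equation}\label{eq:noloss}
i(\mu,\mu)=\tfrac{\pi}{2}\Area(q).
\end{equation}

\smallskip
\noindent\emph{The flat part does not move.}
Let $Y$ be the union of the components of $Z^{*}$ on which $q\not\equiv0$. Through the markings of the $X_{n}$, we regard the $f_{n}$ as embeddings $Y\to S$. Let $\alpha\subset Y$ be a homotopically non-trivial simple closed curve, possibly peripheral. It is isotopic to the core of a compact annulus $A\subset Y$ containing no zero of $q$. By Lemma \ref{lm:lengths} there is $d>0$ such that, for large $n$, every arc across $f_{n}(A)$ has $g_{n}$-length at least $d$. Thus
\[
d\cdot i(\Gamma,f_{n}\alpha)\leq\ell_{g_{n}}(\Gamma)=1,
\]
and the curves $f_{n}\alpha$ lie in finitely many isotopy classes.

Apply this to the peripheral curves of $Y$ and to finitely many curves filling its components. The images of the peripheral curves determine the subsurface $f_{n}(Y)$ up to finitely many choices. The images of the filling curves then determine $f_{n}|_{Y}$ up to isotopy and finitely many choices, by the Alexander method (\cite[Section 2.3]{FM}). So we may assume that the embeddings $f_{n}|_{Y}$ are all isotopic. They transport $q$ to a flat structure on $S$, still denoted by $q$, whose flat part $W$ is isotopic to $f_{n}(Y)$.

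\smallskip
\noindent\emph{The rest is a lamination.}
By Lemma \ref{lm:lengths}, $i(\mu,\gamma)=\ell_{q}(\gamma)$ for every closed curve $\gamma$ in $W$. By Lemma \ref{lm:recognition}, $\mu=L_{q}+\lambda$ with $\lambda$ carried by geodesics disjoint from $W$. Now \eqref{eq:noloss} and \eqref{eq:self} give
\[
i(L_{q},L_{q})+i(\lambda,\lambda)\leq i(\mu,\mu)=\tfrac{\pi}{2}\Area(q)\leq i(L_{q},L_{q}).
\]
Thus $i(\lambda,\lambda)=0$. So $\lambda$ is a measured lamination and $\mu$ is a mixed structure.

\medskip
\noindent\underline{Part II.} Let $L_{q}+\lambda$ be a non-zero mixed structure with flat part $W$. Suppose first that $\lambda$ is a weighted simple multicurve. Let $\Sigma$ be the union of its support and $\partial W$. Extend $q$ by zero to the other components of $S\setminus\Sigma$, giving them any complex structures with punctures. Proposition \ref{prop:realize} shows that $L_{q}+\lambda$ is attained.

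In general, $\lambda$ is the sum of a weighted multicurve in $\partial W$ and a measured lamination in the interior of $S\setminus W$. The latter is a limit of weighted simple multicurves in that interior, by Thurston's density theorem (\cite[Section 3.1]{PH}). So $L_{q}+\lambda$ is a limit of attained currents, and a diagonal argument shows that it is attained.
\end{proof}

\end{document}
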